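\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\rbx}{\hfill{\rule{1.8mm}{1.8mm}}\medskip}
\newcommand{\re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\coker}{\mathrm{coker}\,}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sC}{{\mathbb C}}
\newcommand{\sD}{{\mathbb D}}
\newcommand{\sR}{{\mathbb R}}
\newcommand{\sT}{{\mathbb T}}
\newcommand{\sZ}{{\mathbb Z}}

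\begin{document}

\vspace*{10mm}

\begin{center}
{\LARGE Invertibility of Toeplitz plus Hankel\\[1ex]
and Block Toeplitz Operators:\\[1.5ex]
the Widom--Devinatz Theorem on $H^p$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{8mm}

\begin{abstract}
Toeplitz and Toeplitz plus Hankel operators with arbitrary bounded
matrix generating functions are considered on the Hardy spaces $H^p$
and $H^q$, $2\le p<\infty$, $1/p+1/q=1$. It is proved that a block
Toeplitz operator $T(A)$ is invertible on both spaces if and only if
$A=h_-Bh_+$, where $h_+$ and $h_-^*$ are invertible in $H^\infty$ and
$\|I-B\|_\infty<\sin(\pi/p)$. This solves a problem of Krupnik and
Verbitsky. A necessary and sufficient condition with the same constant
is established for the operator $T(a)+H(b)$, with no matching or
continuity condition imposed on $a$ and $b$. The dimensions of kernels
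and cokernels are expressed as minimal degrees of Blaschke--Potapov
products.
\end{abstract}

\section{Introduction\label{s1}}

Let $X_1$ and $X_2$ be closed subspaces of a Banach space $X$. The
dimension of $X_1\cap X_2$ and the codimension of $X_1+X_2$ are the
defect numbers of the pair $(X_1,X_2)$. If both are finite, the pair is
said to be Fredholm, and the first number minus the second is its
index. Both vanish precisely when $X=X_1\dotplus X_2$. The
invertibility problems treated below are questions about such pairs,
and they will be answered by measuring the angle between two subspaces
in a well chosen weighted $L^2$-norm.

We are concerned with Toeplitz plus Hankel operators $T(a)+H(b)$ and
block Toeplitz operators $T(A)$ on the Hardy spaces of the unit circle
$\sT$. In both classes a Fredholm operator of index zero may have a
non-trivial kernel, so invertibility is a problem in its own right. For
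$T(a)+H(b)$ the known solutions mostly rest on a relation between $a$
and $b$. Basor and Ehrhardt \cite{BE04,BE06} treated the case $a=b$.
Under the matching condition $a(t)a(1/t)=b(t)b(1/t)$, the defect
numbers for piecewise continuous functions were found in \cite{BE13},
and Didenko and Silbermann \cite{DS14} described kernels and cokernels
by means of two scalar Toeplitz operators. Later work is surveyed in
\cite{DS20}. If $a$ and $b$ are unrelated, one is left with a
factorization problem for a full $2\times2$ matrix function \cite{E04}.
The situation for $T(A)$ is similar. One has to find the Wiener--Hopf
factors of $A$, which are in general unbounded, and then verify a
weighted norm inequality or a matrix Muckenhoupt condition for them
\cite{LS,TV,V97}.

On $H^2$ there is a criterion of another kind, which involves bounded
functions and a pointwise inequality only. The Widom--Devinatz theorem
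\cite{Dev,BS}, extended to matrices by Pousson and Rabindranathan
\cite{Po,Ra}, says that $T(A)$ is invertible exactly when $A$ is
sectorial up to a factor invertible in $H^\infty$. Let now $p\ge2$ and
$1/p+1/q=1$. Sufficient conditions of this type on $H^p$ go back to
Simonenko and, for matrices, to Spitkovsky and to Verbitsky and Krupnik
(see \cite{BS,Kr87,LS}). They can be written as
\begin{equation}\label{eq1.1}
 A=h_-Bh_+,\qquad h_+^{\pm1},\,(h_-^*)^{\pm1}\in H^\infty,\qquad
 \|I-B\|_\infty<\sin\frac{\pi}{p}.
\end{equation}
Since this condition is preserved when $A$ is replaced by $A^*$, it
gives invertibility on $H^p$ and $H^q$ at once. For scalar functions,
Krupnik \cite{Kr78} showed that it is also necessary for invertibility
on these two spaces. The necessity for matrix functions was put forward
as an open problem by Krupnik and Verbitsky
\cite{KV},\footnote{The sources \cite{Kr78,KV} are cited from memory,
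and their wording may differ from \eqref{eq1.1}. Theorem \ref{tT}
covers three usual forms of the condition. No proof below depends on
these two sources.} and we know of no earlier solution. In the scalar
case one can raise a weight to a power and apply the Helson--Szeg\H{o}
theorem to its logarithm. These operations are not compatible with the
factorization of matrices.

We prove that \eqref{eq1.1} is necessary for matrices of every size,
and we find the corresponding criterion for $T(a)+H(b)$. Put
$\widetilde a(t)=a(1/t)$ and
\begin{equation}\label{eq1.2}
 G(a,b):=\begin{pmatrix}
 -\widetilde a^{-1}\widetilde b&\widetilde a^{-1}\\
 a-b\widetilde a^{-1}\widetilde b& b\widetilde a^{-1}
 \end{pmatrix}.
\end{equation}
It turns out that $T(a)+H(b)$ is invertible on $H^p$ and $H^q$ if and
only if there are matrix functions $h$ in the unit disc and $F$ in the
upper half-disc, analytic and bounded together with their inverses,
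such that $U=\widetilde hG(a,b)h^{-1}$ is unitary and
\begin{equation}\label{eq1.3}
 \mathop{\rm ess\,sup}_{t\in\sT,\ \Im t>0}\|U(t)-F(t)\|<\sin\frac\pi p,
 \qquad \Im F\ge0\ \text{ on }(-1,1).
\end{equation}
The sign of $\Im F$ is what distinguishes $T(a)+H(b)$ from $T(a)-H(b)$.
The usual reduction to a block Toeplitz operator sees only the direct
sum of these two operators, and it is for such sums, with $a=b$ and
$p=2$, that a distance criterion was given in \cite{BC}. To our
knowledge, \eqref{eq1.3} is new even for scalar functions and $p=2$.

Section \ref{s2} translates both problems into the language of pairs of
subspaces. The main analytic step is taken in Section \ref{s3}. There
we obtain a matrix weighted estimate for the inverse of a singular
integral operator with a small coefficient, which is uniform in the
size of that coefficient. The proof uses the reducing matrices of the
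theory of matrix weights \cite{V97,Go} and a good-$\lambda$ argument of
the type found in \cite{CP,AM}. In Section \ref{s4} we show that
invertibility on $H^p$ and $H^q$ produces a weight to which this
estimate applies. In Section \ref{s5} the estimate is converted into an
equivalent norm, by an infinite-dimensional version of a duality
argument from robust control \cite{BFT,MT}. The sharp constant is
inherited from the theorem of Pichorides \cite{Pi}. The two criteria
are proved in Sections \ref{s6} and \ref{s7}, where the sufficiency of
\eqref{eq1.3} uses the extrapolation idea of \cite{CS,RdF}. Section
\ref{s8} deals with defect numbers.

\section{Spaces and operators\label{s2}}

For $1<s<\infty$ put $s'=s/(s-1)$. Throughout, $2\le p<\infty$ and
$q=p'$. By $L^s$ and $H^s$ we denote the Lebesgue and Hardy spaces of
column vector functions on $\sT$, with normalized measure. A matrix
function belongs to such a space if its columns do, and operators act
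on it column by column. We write $|\cdot|$ for the Euclidean norm of a
vector and for the Hilbert--Schmidt norm of a matrix, and $\|\cdot\|$
for the operator norm. The latter is used in $L^\infty$. The groups of
invertible elements of the algebras $L^\infty$, $H^\infty$ and
$\overline{H^\infty}$ of square matrix functions are $GL^\infty$,
$GH^\infty$ and $G\overline{H^\infty}$. For a matrix $Z$ we put
$\re Z=(Z+Z^*)/2$ and $\Im Z=(Z-Z^*)/(2i)$. Relations between boundary
functions hold almost everywhere.

Let $P$ be the Riesz projection, $Q=I-P$, and $(Jf)(t)=t^{-1}f(1/t)$.
The operator $J$ is a self-adjoint involution on $L^2$, and $JP=QJ$,
$Ja=\widetilde aJ$. For $n\times n$ matrix functions $a,b\in L^\infty$
we put
\[
 T(a)f=Paf,\qquad H(b)f=PbJf,\qquad f\in H^s .
\]
The following known results will be used.
\begin{itemize}
\item[(F1)] If $T(a)+H(b)$ is Fredholm on $H^s$, then $a\in GL^\infty$
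\cite{E04}. This includes the case $b=0$.
\item[(F2)] A positive function $D\in GL^\infty$ can be written as
$D=h^*h=k^*k$ with $h\in GH^\infty$ and $k\in G\overline{H^\infty}$
(Wiener--Masani; see \cite{LS}).
\item[(F3)] For $\Phi\in L^\infty$, the norm of $Q\Phi P$ on $L^2$
equals $\min\{\|\Phi-F\|_\infty:F\in H^\infty\}$ (Nehari--Page; see
\cite{Pe}).
\item[(F4)] Let $2\le r<\infty$. On $L^r$ and $L^{r'}$, over $\sT$ or
over $\sR$, the Fourier multiplier $\mathrm{sgn}$ has norm
$\cot(\pi/(2r))$ \cite{Pi}. On $L^r$ and $L^{r'}$ the projection $P$
has norm $1/\sin(\pi/r)$ \cite{HV}. By the Marcinkiewicz--Zygmund
theorem, these norms are the same for functions with values in any
Hilbert space.
\item[(F5)] If an operator acts boundedly between two complex
interpolation scales, then the set of interior parameters for which it
is invertible is open \cite{Sh}.
\end{itemize}
We also need an elementary fact about matrices:
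\begin{equation}\label{eqM}
 \|I-Z\|\le c<1\quad\Longrightarrow\quad\|I-(1-c^2)Z^{-1}\|\le c .
\end{equation}
Indeed, if $W=I-Z$, then $I-(1-c^2)Z^{-1}=(c^2I-W)(I-W)^{-1}$, and
\[
 |c^2\xi-W\xi|^2-c^2|\xi-W\xi|^2=(1-c^2)(|W\xi|^2-c^2|\xi|^2)\le0 .
\]

Extending the terminology of \cite{DS14}, we call a matrix function
$G\in L^\infty$ matching if $\widetilde GG=I$. Then $(JG)^2=I$. For
$A\in GL^\infty$ and a matching function $G$ put
\[
 \cN^s(A)=\{y\in L^s:PAy=0\},\qquad \cE^s(G)=\{y\in L^s:JGy=y\}.
\]
These spaces are the ranges of the projections $A^{-1}QA$ and
$(I+JG)/2$. For $Z\in GL^\infty$ one has
\begin{equation}\label{eqZ}
 \cN^s(AZ)=Z^{-1}\cN^s(A),\qquad
 \cE^s(\widetilde Z^{-1}GZ)=Z^{-1}\cE^s(G).
\end{equation}

\begin{lem}\label{lPair}
Let $A,a\in GL^\infty$, $b\in L^\infty$ and $1<s<\infty$.
\begin{enumerate}
\item[(i)] The dimension of the kernel and the codimension of the range
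of $T(A)$ on $H^s$ are the defect numbers of the pair $(H^s,\cN^s(A))$.
\item[(ii)] The function $G=G(a,b)$ is matching, and the same numbers
for $T(a)+H(b)$ are the defect numbers of the pair $(H^s,\cE^s(G))$.
\end{enumerate}
\end{lem}

\textbf{Proof.} If $\Gamma$ is a linear map of $L^s$ onto some space,
then the defect numbers of the pair $(H^s,\ker\Gamma)$ are those of the
restriction $\Gamma|H^s$. For (i) take $\Gamma y=PAy\in H^s$. For (ii)
take
\[
 \Gamma y=ay_1+bJy_1-Jy_2\in L^s,\qquad y=(y_1,y_2)^T .
\]
As $J$ maps $H^s$ bijectively onto $QL^s$, the restriction $\Gamma|H^s$
has the defect numbers of $T(a)+H(b)$. The equivalent equations
$\Gamma y=0$ and $J\Gamma y=0$ together read
\[
 My+\sigma\widetilde MJy=0,\qquad
 M=\begin{pmatrix}a&0\\ \widetilde b&-I\end{pmatrix},\quad
 \sigma=\begin{pmatrix}0&I\\ I&0\end{pmatrix}.
\]
Multiplication shows that $-\widetilde M^{-1}\sigma M=G(a,b)$. Hence
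$G$ is matching and $\ker\Gamma=\{y:Jy=Gy\}=\cE^s(G)$. \rbx

Up to the order of its rows, $G(a,b)$ is the matrix $V(a,b)$ used in
\cite{DS14}.

\section{A weighted estimate for singular integral operators\label{s3}}

In this section we work on $\sR$, and $S$ is the operator which equals
$I$ on the Hardy space of the upper half-plane and $-I$ on that of the
lower half-plane. Fix numbers $p,r\in(2,\infty)$ and $\gamma$ with
\begin{equation}\label{eqPR}
 \frac1m:=\frac1p+\frac1r<\frac12,\qquad \gamma>\cot\frac{\pi}{2r}.
\end{equation}
Note that $\gamma>1$. Consider functions with values in the $N\times d$
matrices. Let $\Delta$ be a $d\times d$ matrix function with
$\|\Delta\|_\infty\le1/\gamma$, and put $\bD u=u\Delta$. By (F4),
Neumann series define the operator
\[
 R=S(I-\bD S)^{-1}=(I-S\bD)^{-1}S
\]
consistently on $L^{r'}(\sR)$, $L^2(\sR)$ and $L^r(\sR)$. Since
$\Delta$ acts from the right, $R$ commutes with left multiplication by
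constant $N\times N$ matrices. It is essential that the constants
implied by the sign $\lesssim$ below depend neither on $d$ nor on
$\Delta$. For a set $\Lambda$ of finite positive measure and $s>0$ we
write
\[
 \av{f}{s,\Lambda}=\Bigl(\frac1{|\Lambda|}\int_\Lambda|f|^s\,dx\Bigr)^{1/s}.
\]
Thus $\av{fg}{s,\Lambda}\le\av{f}{s_1,\Lambda}\av{g}{s_2,\Lambda}$
whenever $1/s\ge1/s_1+1/s_2$.

\begin{lem}\label{lDec}
Let $w\in L^2(\sR)$, let $\Lambda$ be an interval with midpoint $x_0$,
and let $\omega$ be the harmonic measure of the upper half-plane at
$x_0+i|\Lambda|/2$. For every invertible $N\times N$ matrix $M$ there
is a decomposition $Rw=v_1+v_2$ such that
\[
 \av{Mv_1}{r',\Lambda}\lesssim\|Mw\|_{L^{r'}(\omega)},\qquad
 \av{Mv_2}{r,\Lambda}\lesssim\av{Mv_2}{1/3,\Lambda},
\]
with constants independent of $w$, $\Lambda$ and $M$.
\end{lem}

\textbf{Proof.} Replacing $w$ by $Mw$, we may assume that $M=I$. Note
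that $\omega(\Lambda)=1/2$ and that on $\Lambda$ the density of
$\omega$ is comparable with $1/|\Lambda|$. Put
$S_\omega u=Su-\int Su\,d\omega$. A conformal map onto the disc which
sends $x_0+i|\Lambda|/2$ to $0$ turns $\omega$ into Lebesgue measure
and $S_\omega$ into the multiplier $\mathrm{sgn}$. By (F4),
$I-S_\omega\bD$ is invertible on $L^{r'}(\omega)$ and $L^r(\omega)$,
with uniformly bounded inverses.

The function $v=Rw$ satisfies $v=S(w+\bD v)$. With $c=\int v\,d\omega$
this gives $v=c+S_\omega w+S_\omega\bD v$. Hence $v=v_1+v_2$, where
\[
 v_1=(I-S_\omega\bD)^{-1}S_\omega w,\qquad v_2=(I-S_\omega\bD)^{-1}c .
\]
The first estimate follows, and also
$\|v_2\|_{L^r(\omega)}\lesssim|c|$. It remains to show that
$|c|\lesssim\av{v_2}{1/3,\Lambda}$.

Of the two functions $\vp_\pm=v_2\pm\bD v_2=c+(S_\omega\pm I)\bD v_2$,
the first belongs to the Hardy space $H^r(\omega)$ and the second to
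its complex conjugate. Moreover, $|\vp_\pm|\le2|v_2|$, and their mean
values add up to $2c$. Jensen's inequality for Hardy spaces gives
\[
 |c|\le2\exp\int\log|v_2|\,d\omega .
\]
Split the integral between $\Lambda$ and its complement, each of
measure $1/2$, and use the concavity of the logarithm on both parts. We
obtain
\[
 |c|\lesssim\av{v_2}{1/3,\Lambda}^{1/2}\,\|v_2\|_{L^r(\omega)}^{1/2}
 \lesssim\av{v_2}{1/3,\Lambda}^{1/2}\,|c|^{1/2},
\]
as required. \rbx

Let $X$ be a measurable $N\times N$ matrix function on $\sR$ which is
invertible almost everywhere, and fix a constant $C_0$. The implied
constants may now also depend on $C_0$.

\begin{defn}
An invertible constant matrix $M$ reduces $X$ on a set $\Lambda$ if
$\av{XM^{-1}}{p,\Lambda}\le C_0$ and $\av{MX^{-1}}{p,\Lambda}\le C_0$.
\end{defn}

\begin{lem}\label{lLoc}
Let $\Lambda_0$ be a bounded interval. Suppose that $X$ has a reducing
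matrix $M_\Lambda$ on every interval $\Lambda\subset\Lambda_0$. If
$w\in L^2(\sR)$ vanishes outside $\Lambda_0$, then
$\|XRw\|_{L^2(\Lambda_0)}\lesssim\|Xw\|_{L^2(\Lambda_0)}$.
\end{lem}

\textbf{Proof.} Put $e=Xw$ and $g=XRw$. We may assume that $e\in L^2$.
For $x\in\Lambda_0$ let $\Psi(x)$ be the supremum of
$\av{e}{m',\Lambda}$ over the intervals $\Lambda\subset\Lambda_0$ which
contain $x$. Since $m'<2$, the maximal theorem gives
$\|\Psi\|_2\lesssim\|e\|_2$. As $1/r'=1/p+1/m'$, we have
\begin{equation}\label{eqW}
 \av{M_\Lambda w}{r',\Lambda}\le C_0\av{e}{m',\Lambda},\qquad
 \Lambda\subset\Lambda_0 .
\end{equation}
The boundedness of $R$ on $L^{r'}(\sR)$ now yields
\begin{equation}\label{eqL0}
 \lambda_0:=\av{g}{1/2,\Lambda_0}
 \lesssim\av{RM_{\Lambda_0}w}{r',\Lambda_0}
 \lesssim\av{M_{\Lambda_0}w}{r',\Lambda_0}\lesssim\av{e}{2,\Lambda_0}.
\end{equation}

Fix $\Lambda\subset\Lambda_0$. For $j\ge0$ let
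$\Lambda^j=2^j\Lambda\cap\Lambda_0$, where $2^j\Lambda$ is the
concentric dilation of $\Lambda$. Averaging the identity
$M_\Lambda M_{\Lambda^j}^{-1}=(M_\Lambda X^{-1})(XM_{\Lambda^j}^{-1})$
over $\Lambda$, we get
$\|M_\Lambda M_{\Lambda^j}^{-1}\|\le C_0^22^{j/p}$. By \eqref{eqW}, the
decay of the Poisson kernel and the inequality $r'<p$,
\[
 \|M_\Lambda w\|_{L^{r'}(\omega)}^{r'}
 \lesssim\sum_{j\ge0}2^{-j}\av{M_\Lambda w}{r',\Lambda^j}^{r'}
 \lesssim\sum_{j\ge0}2^{-j+jr'/p}\av{e}{m',\Lambda^j}^{r'}
 \lesssim\inf_\Lambda\Psi^{r'} .
\]
Apply Lemma \ref{lDec} with $M=M_\Lambda$ and put $g_k=Xv_k$, $k=1,2$.
Then $g=g_1+g_2$, and H\"older's inequality gives
\begin{align}
 \av{g_1}{1/2,\Lambda}&\lesssim\av{M_\Lambda v_1}{r',\Lambda}
 \lesssim\inf_\Lambda\Psi,\label{eqG1}\\
 \av{g_2}{m,\Lambda}&\lesssim\av{M_\Lambda v_2}{r,\Lambda}
 \lesssim\av{M_\Lambda v_2}{1/3,\Lambda}
 \lesssim\av{g_2}{1/2,\Lambda}
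 \lesssim\av{g}{1/2,\Lambda}+\inf_\Lambda\Psi .\label{eqG2}
\end{align}

Let $\Phi(x)$ be the supremum of $\av{g}{1/2,\Lambda}$ over the dyadic
subintervals of $\Lambda_0$ which contain $x$. For $\lambda>\lambda_0$
the set $\{\Phi>\lambda\}$ is the disjoint union of the maximal dyadic
intervals $\Lambda$ with $\av{g}{1/2,\Lambda}>\lambda$. Each of them
satisfies $\av{g}{1/2,\Lambda}\le4\lambda$. Let $L>1$ and $0<\eta<1$,
and consider one of these intervals which contains a point with
$\Psi\le\eta\lambda$. If $x\in\Lambda$ and $\Phi(x)>L\lambda$, then, by
maximality, an average exceeding $L\lambda$ is attained on a
subinterval of $\Lambda$. So the dyadic maximal function on $\Lambda$
of either $|g_1|^{1/2}$ or $|g_2|^{1/2}$ exceeds $(L\lambda)^{1/2}/2$
at $x$. Use the weak $(1,1)$ inequality with \eqref{eqG1} and the weak
$(2m,2m)$ inequality with \eqref{eqG2}. The set of such points $x$ has
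measure $\lesssim(\eta^{1/2}+L^{-m})|\Lambda|$. Summation over
$\Lambda$ gives
\begin{equation}\label{eqGL}
 |\{\Phi>L\lambda\}|\le C(\eta^{1/2}+L^{-m})|\{\Phi>\lambda\}|
 +|\{\Psi>\eta\lambda\}|,\qquad\lambda>\lambda_0 .
\end{equation}
Since $m>2$, we can fix $L$ and then $\eta$ so that
$C(\eta^{1/2}+L^{-m})\le L^{-2}/2$. The function
$\mu(\tau)=\int_0^\tau2\lambda|\{\Phi>\lambda\}|\,d\lambda$ is finite
and non-decreasing. By \eqref{eqGL},
\[
 L^{-2}\mu(\tau)\le L^{-2}\mu(L\tau)
 \le\lambda_0^2|\Lambda_0|+\tfrac12L^{-2}\mu(\tau)+\eta^{-2}\|\Psi\|_2^2 .
\]
Absorb the middle term and let $\tau\to\infty$. In view of \eqref{eqL0}
we get $\|\Phi\|_2\lesssim\|e\|_2$, and $|g|\le\Phi$ almost everywhere
on $\Lambda_0$. \rbx

The Hankel part of an operator produces weights which are too singular
at $0$ and $\infty$ for Lemma \ref{lLoc} to be applied on the whole
line. The next result allows such weights under a parity assumption.
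Put $\Omega_k=\{x:2^k\le|x|<2^{k+1}\}$, $k\in\sZ$.

\begin{prop}\label{pR}
Let $\ve\in\{0,1\}$. Suppose that $X$ has a reducing matrix on every
subinterval of $[\rho,8\rho]$ and of $[-8\rho,-\rho]$, for all
$\rho>0$, and that it has reducing matrices $M_k$ on the sets
$\Omega_k$ with
\begin{equation}\label{eqGr}
 \|M_kM_l^{-1}\|\le C_0\,2^{|k-l|/p}\,2^{\ve\max(l-k,0)} .
\end{equation}
Let $w\in L^2(\sR)$. If $\ve=1$, assume in addition that $w$ is even
and $\Delta$ is odd. Then $\|XRw\|_2\lesssim\|Xw\|_2$.
\end{prop}

\textbf{Proof.} Let $w_l$ be equal to $w$ on $\Omega_l$ and to zero
elsewhere. Put $\theta=1/2-1/r$, so that $\theta>1/p$. Since
$Rw=\sum_lRw_l$ in $L^2(\sR)$, Young's inequality for sequences reduces
the assertion to the estimate
\begin{equation}\label{eqBl}
 \|XRw_l\|_{L^2(\Omega_k)}\lesssim2^{-(\theta-1/p)|k-l|}\|Xw_l\|_2 .
\end{equation}

Let $\chi(x)=\chi_0(2^{-j}x)$, where $\chi_0$ is a fixed Lipschitz
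function with compact support. The kernel of the commutator $[\chi,S]$
is a constant multiple of $(\chi(x)-\chi(y))/(x-y)$. Its norm in
$L^r(\sR^2)$ is finite and, by scaling, proportional to
$2^{-2\theta j}$. From the identity
$[\chi,R]=(I-S\bD)^{-1}[\chi,S](I-\bD S)^{-1}$ we infer that
\begin{equation}\label{eqCom}
 \|[\chi,R]\|_{L^{r'}\to L^r}\lesssim2^{-2\theta j}.
\end{equation}

Let $|k-l|\ge2$. Take $j=\max(k,l)$, and let $\chi_0=1$ on $[-1/2,1/2]$
and $\chi_0=0$ outside $(-1,1)$. Then $Rw_l=\pm[\chi,R]w_l$ on
$\Omega_k$. By H\"older's inequality and \eqref{eqCom},
\begin{align}
 \|XRw_l\|_{L^2(\Omega_k)}
 &\lesssim2^{\theta k}\|RM_kw_l\|_{L^r(\Omega_k)}
 \lesssim2^{\theta(k-2j)}\|M_kM_l^{-1}\|\,\|M_lw_l\|_{r'}\nonumber\\
 &\lesssim2^{-\theta|k-l|}\|M_kM_l^{-1}\|\,\|Xw_l\|_2 .\label{eqFar}
\end{align}
No parity has been used here. This proves \eqref{eqBl} for $|k-l|\ge2$,
unless $\ve=1$ and $l>k$. In the latter case note that if $\vp$ is odd
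and $\vp,x\vp\in L^2(\sR)$, then $S(x\vp)=xS\vp$, because the
difference is a multiple of $\int\vp\,dx=0$. The operator $\bD S$
preserves parity. Hence, by induction,
$S(\bD S)^\nu w_l=xS(\bD S)^\nu(w_l/x)$ for all $\nu\ge0$, and so
$Rw_l=xR(w_l/x)$. Applying \eqref{eqFar} to $w_l/x$, we gain the factor
$2^{k-l}$, which cancels the last factor in \eqref{eqGr}.

Finally, let $|k-l|\le1$. Split $\Omega_k$ and $\Omega_l$ into their
positive and negative halves. For two halves of the same sign apply
Lemma \ref{lLoc} with $\Lambda_0=\pm[2^{k-1},2^{k+2}]$. For two halves
of opposite signs repeat \eqref{eqFar} with $j=k$ and with a function
$\chi_0$ which equals $1$ on $\pm[1,2]$ and is supported in
$\pm[1/2,4]$. \rbx

\section{Factors associated with an invertible operator\label{s4}}

We now treat two cases together. In the case $\ve=0$ we are given an
$N\times N$ function $A\in GL^\infty$, and $E^s=\cN^s(A)$. In the case
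$\ve=1$ we are given an $N\times N$ matching function $G$, and
$E^s=\cE^s(G)$. Assume that
\begin{equation}\label{eqS}
 L^s=H^s\dotplus E^s\qquad\text{for $s=p$ and $s=q$.}
\end{equation}
Let $\Pi$ be the projection of $L^q$ onto $H^q$ along $E^q$. Its
restriction to $L^p$ is the corresponding projection in $L^p$. By
interpolation $\Pi$ is bounded on $L^2$, so \eqref{eqS} also holds for
$s=2$.

Let us pass to the line. Put $t=(x-i)/(x+i)$, send a vector function
$f(t)$ to $f(t)/(x+i)$, and regard $A$ and $G$ as functions of $x$. The
spaces $L^s$ and $H^s$ go over into spaces $\cL^s$ and $\cH^s$ whose
norm is, up to a constant factor,
\[
 \|f\|_{(s)}=\bigl\|\,|x+i|^{1-2/s}f\,\bigr\|_{L^s(\sR)} .
\]
In particular, $\cL^2=L^2(\sR)$, and $\cH^2$ is the Hardy space of the
upper half-plane $\sC_+$. We keep the notation $E^s$, $\Pi$, $J$. Now
$(Jf)(x)=-f(-x)$, so for $\ve=1$ the space $E^s$ is described by the
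equation $y(-x)=-G(x)y(x)$. For $z\in\sC_+$, the standard estimates in
the disc become
\begin{equation}\label{eqSt}
\begin{aligned}
 \|(x-z)^{-1}\|_{(s)}&\lesssim(\Im z)^{-1/s'}|z+i|^{1-2/s},\\
 |f(z)|&\lesssim(\Im z)^{-1/s}|z+i|^{2/s-1}\|f\|_{(s)},\qquad f\in\cH^s .
\end{aligned}
\end{equation}
Put $Y_z=(I-\Pi)\bigl((x-z)^{-1}I\bigr)$ and introduce the kernels
\[
 \kappa(x,z)=\frac1{x-z}\Bigl(\frac{2x}{x+z}\Bigr)^{\ve},\qquad
 \kappa^\flat(x,z)=\frac1{x-z}\Bigl(\frac{2z}{x+z}\Bigr)^{\ve}.
\]
For $\ve=0$, the function $X$ in the next lemma is the inverse of the
analytic Wiener--Hopf factor of $A$. For $\ve=1$ it is a variant of the
factor in the antisymmetric factorization of \cite{E04}. We construct
it directly, together with the estimates needed.

\begin{lem}\label{lX}
Let $p>2$ and let \eqref{eqS} hold. There is an $N\times N$ matrix
function $X$, analytic and invertible in $\sC_+$, with the following
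properties.
\begin{enumerate}
\item[(i)] $Y_z=\kappa(\cdot,z)XX(z)^{-1}$ for all $z\in\sC_+$, and
$(x+i)^{-2}X^{-1}\in\cH^2$.
\item[(ii)] If $\ve=1$, then $X(-x)=G(x)X(x)$ on $\sR$.
\item[(iii)] On $\sR$, the function $X$ satisfies the conditions of
Proposition \ref{pR} with some $C_0$.
\end{enumerate}
\end{lem}

\textbf{Proof.} The function $Y_z$ is the only matrix function in $E^p$
which differs from $(x-z)^{-1}I$ by an element of $\cH^p$. Identify the
dual of $\cL^{s'}$ with the space of row functions in $\cL^s$ by the
bilinear form $\int y^\flat y\,dx$. The annihilator of $\cH^{s'}$ is
$\cH^s$, so $\cL^s=\cH^s\dotplus(E^{s'})^\perp$ for $s=p,q$. Let
$Y^\flat_z$ be the matrix function with rows in $(E^q)^\perp$ which
differs from $(x-z)^{-1}I$ by an element of $\cH^p$. As
$(E^q)^\perp\subset(E^p)^\perp$, it also solves the same problem in
$\cL^q$. Therefore
\begin{equation}\label{eqY}
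 \|Y_z\|_{(s)}+\|Y^\flat_z\|_{(s)}\lesssim(\Im z)^{-1/s'}|z+i|^{1-2/s},
 \qquad s=p,q .
\end{equation}

Put $X=Y_i/\kappa(\cdot,i)$ and
$X^\flat=Y^\flat_i/\kappa^\flat(\cdot,i)$. These functions are analytic
in $\sC_+$ and equal to $I$ at the point $i$. Let $z\ne i$. The
quotient $\kappa(x,z)/\kappa(x,i)$ equals $(x-i)/(x-z)$ for $\ve=0$ and
$(x^2+1)/(x^2-z^2)$ for $\ve=1$. In the first case it is bounded and
analytic in the lower half-plane, and in the second it is bounded and
even on $\sR$. So multiplication by it preserves the spaces $E^s$ and
their annihilators. Thus $\kappa(\cdot,z)X\in E^p$, and this function
differs from $(x-z)^{-1}X(z)$ by an element of $\cH^p$. The same
reasoning applies to $X^\flat$. By uniqueness,
\begin{equation}\label{eqXY}
 \kappa(\cdot,z)X=Y_zX(z),\qquad
 \kappa^\flat(\cdot,z)X^\flat=X^\flat(z)Y^\flat_z .
\end{equation}
If $X(z)\xi=0$, then $X\xi$ vanishes identically, and $\xi=X(i)\xi=0$.
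Hence $X(z)$ is invertible, and so is $X^\flat(z)$. By Cauchy's
formula,
\[
 0=\frac1{2\pi i}\int_\sR Y^\flat_zY_i\,dx=Y_i(z)+Y_z^\flat(i)
 =\kappa(z,i)X(z)+\kappa^\flat(i,z)X^\flat(z)^{-1}.
\]
Since $\kappa^\flat(i,z)=-\kappa(z,i)$, we get $X^\flat=X^{-1}$.
Assertion (i) follows, because $(x-i)(x+i)^{-1}Y^\flat_i\in\cH^2$. If
$\ve=1$, then $Y_i(-x)=-G(x)Y_i(x)$ and $\kappa(\cdot,i)$ is odd, which
gives (ii).

Let $\Lambda$ be a subinterval of $\pm[\rho,8\rho]$ with midpoint $x_0$
and let $z=x_0+i|\Lambda|$, or else let $\Lambda=\Omega_k$ and
$z=2^ki$. In either case $\Im z$ is comparable with $|\Lambda|$. For
$x\in\Lambda$, both $|\kappa(x,z)|$ and $|\kappa^\flat(x,z)|$ are
comparable with $1/|\Lambda|$, and $|x+i|$ is comparable with $|z+i|$.
So \eqref{eqXY} and \eqref{eqY} with $s=p$ show that $X(z)$ reduces $X$
on $\Lambda$, with a constant independent of $\Lambda$.

It remains to check \eqref{eqGr} for $M_k=X(2^ki)$. For $\rho,\tau>0$,
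evaluate the function $(x-i\rho)(x+i\rho)^{-1}Y_{i\rho}\in\cH^s$ at the
point $i\tau$. By \eqref{eqSt} and \eqref{eqY},
\[
 \|X(i\tau)X(i\rho)^{-1}\|\lesssim\Bigl(1+\frac\rho\tau\Bigr)^{\ve}
 \Bigl[\Bigl(\frac\tau\rho\Bigr)^{1/s'}+\Bigl(\frac\rho\tau\Bigr)^{1/s}\Bigr]
 \Bigl(\frac{1+\rho}{1+\tau}\Bigr)^{1-2/s},\quad s=p,q .
\]
If $\rho,\tau\le1$, the last factor is comparable with $1$. If
$\rho,\tau\ge1$, its effect, up to a constant, is to interchange $s$
and $s'$ in the square brackets. In both cases one of the two values of
$s$ gives the bound
$C(1+\rho/\tau)^\ve\max(\tau/\rho,\rho/\tau)^{1/p}$. This is
\eqref{eqGr} for $kl\ge0$. If $kl<0$, write
$M_kM_l^{-1}=(M_kM_0^{-1})(M_0M_l^{-1})$. \rbx

\section{Construction of an equivalent norm\label{s5}}

For a non-negative matrix function $D\in L^\infty$ put
$\|y\|_D^2=(Dy,y)$, where $(\cdot,\cdot)$ is the inner product of
$L^2$. The following lemma explains why the estimates of Section
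\ref{s3} had to be uniform in $d$.

\begin{lem}\label{lS}
Let $\Omega$ be $\sR$ or $(0,\infty)$, let $K$ be a bounded operator on
$L^2(\Omega,\sC^N)$, and let $\gamma,C>0$. Suppose that
\begin{equation}\label{eqA}
 \|y\|_2\le C\|y-(Ky)\Delta\|_2
\end{equation}
for all $d$, all $N\times d$ matrix functions $y\in L^2(\Omega)$ and
all $d\times d$ matrix functions $\Delta$ with
$\|\Delta\|_\infty\le1/\gamma$. Then there is a matrix function $D$
such that $C^{-2}I\le D\le I$ and $\|Ky\|_D\le\gamma\|y\|_D$ for all
$y\in L^2(\Omega,\sC^N)$.
\end{lem}

\textbf{Proof.} The set $\mathcal D$ of all $N\times N$ matrix
functions with $0\le D\le I$ is convex and weak-$*$ compact. For a
fixed vector function $y$, the expression
$\ell_y(D)=\|y\|_D^2-\gamma^{-2}\|Ky\|_D^2$ is affine and weak-$*$
continuous in $D$.

Let $y_1,\dots,y_d$ be unit vectors of $L^2(\Omega,\sC^N)$, and let
$\lambda_j\ge0$, $\sum\lambda_j=1$. Let $y$ be the matrix function with
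columns $\lambda_j^{1/2}y_j$, let $g=\gamma^{-1}Ky$, and let $Z(x)$ be
the positive part of the Hermitian matrix $y(x)y(x)^*-g(x)g(x)^*$. The
$N\times(d+N)$ matrix $W=(g\ \ Z^{1/2})$ satisfies $yy^*\le WW^*$.
Hence $y=W\Gamma$ with $\|\Gamma\|\le1$, where $\Gamma=W^\dagger y$ is
defined by means of the Moore--Penrose inverse and is therefore
measurable. Splitting $\Gamma$ into two blocks, we have
$y=g\Gamma_1+Z^{1/2}\Gamma_2$. Inequality \eqref{eqA} with
$\Delta=\Gamma_1/\gamma$ gives
\[
 C^{-2}\le\|Z^{1/2}\Gamma_2\|_2^2\le\int_\Omega\tr Z\,dx
 =\sum_j\lambda_j\ell_{y_j}(D_0),
\]
where $D_0(x)$ is the orthogonal projection onto the range of $Z(x)$.

It follows that the compact convex set
$\{(\ell_{y_j}(D))_{j=1}^d:D\in\mathcal D\}$ meets the orthant
$[C^{-2},\infty)^d$. Otherwise the two sets would be strictly separated
by a linear form with non-negative coefficients, contrary to the last
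inequality. By compactness of $\mathcal D$, a single $D\in\mathcal D$
satisfies $\ell_y(D)\ge C^{-2}\|y\|_2^2$ for all $y$. This contains
both assertions. \rbx

\begin{prop}\label{pD}
Let $p\ge2$ and let \eqref{eqS} hold. Then there are a number
$c\in(0,\sin(\pi/p))$ and a positive function $D\in GL^\infty$ such
that the following holds with $\gamma=\sqrt{(1+c)/(1-c)}$.
\begin{enumerate}
\item[(i)] If $\ve=0$, then $\|f-g\|_D\le\gamma\|f+g\|_D$ for all
$f\in H^2$, $g\in\cN^2(A)$.
\item[(ii)] If $\ve=1$, then $G^*\widetilde DG=D$ and
$\|f+JGf\|_D\le\gamma\|f-JGf\|_D$ for all $f\in H^2$.
\end{enumerate}
\end{prop}

\textbf{Proof.} The spaces $H^s\times E^s$ are the ranges of one
projection in $L^s\times L^s$, so they form a complex interpolation
scale. Applying (F5) to the addition map $H^s\times E^s\to L^s$, we see
that \eqref{eqS} holds with $p,q$ replaced by $p_1,p_1'$ for some
$p_1>p$. Choose $r$ and $c$ so that
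\[
 \frac12-\frac1p<\frac1r<\frac12-\frac1{p_1},\qquad
 \cos\frac\pi r<c<\sin\frac\pi p .
\]
Then \eqref{eqPR} holds for $p_1$, $r$ and $\gamma$. Pass to the line,
and let $X$ be given by Lemma \ref{lX} for the exponent $p_1$. The set
$\cH_0=(x+i)^{-2}H^\infty(\sC_+)$ is dense in $\cH^2$, and
$X^{-1}\cH_0\subset\cH^2$.

Let $\ve=0$. Put $\Omega=\sR$ and $K=2\Pi-I$. Consider the functions
$y=f+g$, where $f\in\cH_0$ and $g$ is a finite sum of terms $Y_z\xi$,
$z\in\sC_+$, $\xi\in\sC^N$. They are dense in $L^2(\sR)$, since the
functions $\xi/(x-z)$ span a dense subset of the Hardy space of the
lower half-plane. By Lemma \ref{lX}(i),
$X^{-1}Y_z\xi=X(z)^{-1}\xi/(x-z)$. Hence for these functions
\begin{equation}\label{eqK}
 y=Xu,\qquad Ky=XSu,\qquad u\in L^2(\sR).
\end{equation}

Let $\ve=1$ and $\Sigma=JG$. Every $y\in\ker(I+\Sigma)$ has a unique
representation $y=f-\Sigma f$ with $f\in\cH^2$, namely with
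$f=\Pi y/2$. Put $Ky=f+\Sigma f$. Then $K$ is a bounded operator from
$\ker(I+\Sigma)$ to $\ker(I-\Sigma)$. These two spaces are described by
the equations $y(-x)=\pm G(x)y(x)$. Restriction to $\Omega=(0,\infty)$
is therefore an isomorphism of each of them onto $L^2(\Omega)$, and we
regard $K$ as an operator on $L^2(\Omega)$. If $f=X\vp\in\cH_0$, then
$(\Sigma f)(x)=-X(x)\vp(-x)$ by Lemma \ref{lX}(ii). So \eqref{eqK}
again holds on a dense set, now with the even function
$u(x)=\vp(x)+\vp(-x)$.

In either case, let $y$ be an $N\times d$ matrix function with columns
in the dense set just described, and let $\Delta$ be given on $\Omega$
with $\|\Delta\|_\infty\le1/\gamma$. If $\ve=1$, extend $\Delta$ to an
odd function on $\sR$. Put $w=u-(Su)\Delta$. Then
\[
 Xw=y-(Ky)\Delta,\qquad XRw=XSu=Ky .
\]
If $\ve=1$, then $w$ is even and $(Xw)(-x)=G(x)(Xw)(x)$, so the norm of
$Xw$ on $\sR$ is controlled by its norm on $\Omega$. Proposition
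\ref{pR} gives
\[
 \|Ky\|_{L^2(\Omega)}\lesssim\|y-(Ky)\Delta\|_{L^2(\Omega)} .
\]
By the triangle inequality and density we obtain \eqref{eqA}, and Lemma
\ref{lS} provides a function $D$ on $\Omega$.

For $\ve=0$ this proves (i). For $\ve=1$ put
$D(-x)=G(-x)^*D(x)G(-x)$, $x>0$. Then $G^*\widetilde DG=D$ on $\sR$.
For $y\in\ker(I\pm\Sigma)$ the function $y^*Dy$ is even, so the
inequality on $\Omega$ implies (ii). \rbx

\section{Widom--Devinatz theorem for block Toeplitz operators\label{s6}}

We return to the circle.

\begin{defn}
A matrix function $B\in L^\infty$ is called $p$-sectorial if there are
$\delta>0$ and $\alpha<\pi/p$ such that, for almost all $t$, the
numerical range of $B(t)$ lies in
$\{z:\re z\ge\delta,\ |\arg z|\le\alpha\}$.
\end{defn}

\begin{thm}\label{tT}
Let $A\in L^\infty$ be a square matrix function, let $2\le p<\infty$
and $1/p+1/q=1$. The following assertions are equivalent.
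\begin{enumerate}
\item[(i)] The operator $T(A)$ is invertible on $H^p$ and on $H^q$.
\item[(ii)] $A=h_-Bh_+$, where $h_-\in G\overline{H^\infty}$,
$h_+\in GH^\infty$ and $\|I-B\|_\infty<\sin(\pi/p)$.
\item[(iii)] $A=Bh$, where $B$ is $p$-sectorial and $h\in GH^\infty$.
\item[(iv)] $A=h_-e^{i\Theta}h_+$, where
$h_-\in G\overline{H^\infty}$, $h_+\in GH^\infty$, $\Theta=\Theta^*$
and $\|\Theta\|_\infty<\pi/p$.
\end{enumerate}
\end{thm}

\textbf{Proof.} (i)$\Rightarrow$(ii). By (F1) and Lemma \ref{lPair},
condition \eqref{eqS} holds with $E^s=\cN^s(A)$. In particular, $T(A)$
is invertible on $H^2$. Take $c$ and $D$ from Proposition \ref{pD}.
Squaring the inequality obtained there, we get
$-2\re(Df,g)\le c(\|f\|_D^2+\|g\|_D^2)$. By homogeneity,
\begin{equation}\label{eqAng}
 |(Df,g)|\le c\|f\|_D\|g\|_D,\qquad f\in H^2,\quad g\in\cN^2(A).
\end{equation}
According to (F2), write $D=h^*h$ and $(A^{-1})^*DA^{-1}=k^*k$ with
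$h\in GH^\infty$ and $k\in G\overline{H^\infty}$. Then $U=kAh^{-1}$ is
unitary, and
\[
 (Df,g)=(Uhf,kAg),\qquad\|f\|_D=\|hf\|_2,\qquad\|g\|_D=\|kAg\|_2 .
\]
Here $hf$ runs through $H^2$ and $kAg$ runs through $QL^2$. Thus
\eqref{eqAng} says that $\|QUP\|\le c$. By (F3) there is
$F\in H^\infty$ with $\|U-F\|_\infty\le c$.

On $H^2$, both $T(U)=T(k)T(A)T(h^{-1})$ and $T(U)^*T(F)=T(U^*F)$ are
invertible, the latter because $\|I-U^*F\|_\infty<1$. Hence $FH^2=H^2$.
Since $F^{-1}\in L^\infty$, we conclude that $F\in GH^\infty$. The
function $B=(1-c^2)UF^{-1}$ satisfies $\|I-B\|_\infty\le c$ by
\eqref{eqM}, and
\[
 A=k^{-1}\cdot B\cdot(1-c^2)^{-1}Fh .
\]

The remaining implications are standard.

(ii)$\Rightarrow$(i). We have $T(A)=T(h_-)T(B)T(h_+)$. The outer
factors are invertible, and $\|I-T(B)\|<1$ on $H^p$ and $H^q$ by (F4).

(ii)$\Rightarrow$(iii). The function $B$ is $p$-sectorial, hence so is
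$h_-Bh_-^*$. Now write $A=(h_-Bh_-^*)\cdot(h_-^*)^{-1}h_+$.

(iii)$\Rightarrow$(iv). Put $W=\re B$. Then
$W^{-1/2}BW^{-1/2}=I+i\tan\Theta_0$, where $\Theta_0=\Theta_0^*$ and
$\|\Theta_0\|_\infty\le\alpha$. So $B=Z^*e^{i\Theta_0}Z$ with
$Z=(\cos\Theta_0)^{-1/2}W^{1/2}$. By (F2), $Z=uh_1$, where $u$ is
unitary and $h_1\in GH^\infty$. Thus $A=h_1^*e^{i\Theta}h_1h$ with
$\Theta=u^*\Theta_0u$.

(iv)$\Rightarrow$(ii). If $\alpha=\|\Theta\|_\infty$, then
$\|I-(\cos\alpha)e^{i\Theta}\|_\infty\le\sin\alpha$. \rbx

\begin{cor}
The operator $T(A)$ is invertible on all spaces $H^s$, $1<s<\infty$, if
and only if $I$ belongs to the $L^\infty$-closure of the set
$G\overline{H^\infty}\cdot A\cdot GH^\infty$.
\end{cor}

Indeed, this is the equivalence of (i) and (ii) for all $p$ at once.

\section{Toeplitz plus Hankel operators with arbitrary generating
functions\label{s7}}

Let $\sD_+$ be the upper half of the open unit disc. Its boundary
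consists of the semicircle $\sT_+$ and the diameter $[-1,1]$, and it is
oriented counterclockwise. Let $U$ be a unitary matching function, so
that $\widetilde U=U^*$. Then $\Sigma=JU$ is a self-adjoint involution
on $L^2$, and its compression to $H^2$ is the Hankel operator
$H(\widetilde U)$. Hence
\begin{equation}\label{eqH}
 \|f\pm\Sigma f\|_2^2=2\|f\|_2^2\pm2(H(\widetilde U)f,f),\qquad f\in H^2 .
\end{equation}
The function $U^\flat:=-\widetilde U=-U^{-1}$ is again unitary and
matching. Its Hankel operator $H(\widetilde{U^\flat})$ equals $-H(U)$,
and
\begin{equation}\label{eqH2}
 \|Jf+\Sigma Jf\|_2^2=2\|f\|_2^2+2(H(U)f,f),\qquad f\in H^2 .
\end{equation}
In view of \eqref{eqH}, Proposition \ref{pD} will bound a self-adjoint
Hankel operator from one side only. We therefore need a one-sided form
of Nehari's theorem.

\begin{lem}\label{lN}
Let $U$ be a unitary matching function and let $c>0$. Consider the
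conditions
\begin{equation}\label{eqF}
 F\in H^\infty(\sD_+),\qquad\|U-F\|\le c\ \text{ on }\sT_+,\qquad
 \Im F\ge0\ \text{ on }(-1,1).
\end{equation}
If some $F$ satisfies \eqref{eqF}, then $H(\widetilde U)\le cI$ on
$H^2$. Conversely, if $H(\widetilde U)\le c_0I$ with $c_0<c$, then some
$F$ satisfies \eqref{eqF}.
\end{lem}

\textbf{Proof.} For $f\in L^2$, the contributions of the two
semicircles to $(\Sigma f,f)=(Uf,Jf)$ are complex conjugate. Thus
\begin{equation}\label{eqForm}
 2\pi(\Sigma f,f)=2\,\re\frac1i\int_{\sT_+}f(\overline t)^*U(t)f(t)\,dt .
\end{equation}
Let $F$ satisfy \eqref{eqF} and let $f$ be a polynomial. Replacing $U$
by $F$ changes the right-hand side of \eqref{eqForm} by at most
$2\pi c\|f\|_2^2$. By Cauchy's theorem, the resulting expression equals
$-2\int_{-1}^1f^*(\Im F)f\,dx\le0$. This proves the first assertion.

For the converse, take vector polynomials $\vp$ and $\psi$. Put
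$f(t)=\vp(t)$ on $\sT_+$ and $f(t)=\overline{\psi(\overline t)}$ on the
lower semicircle. Cauchy's theorem in the two half-discs gives
\[
 \int_\sT f(t)t^k\,dt=-\int_{-1}^1(\vp-\overline\psi)\,x^k\,dx,
 \qquad k\ge0 .
\]
By the Fej\'er--Riesz inequality, restriction to the diameter maps
$H^2$ boundedly into $L^2(-1,1)$. So, by duality,
$\|Qf\|_2\lesssim\|\vp-\overline\psi\|_{L^2(-1,1)}$. The bounded
quadratic form $c\|f\|_2^2-(\Sigma f,f)$ is at least
$(c-c_0)\|f\|_2^2$ on $H^2$. Therefore on $L^2$ it is at least
$-C\|Qf\|_2^2$ for some $C$. Hence there is $L>0$, independent of $\vp$
and $\psi$, such that
\[
 2\pi(\Sigma f,f)\le2\pi c\|f\|_2^2+L\int_{-1}^1|\vp-\overline\psi|^2\,dx .
\]
Put $\Phi=U$, $\mu=c$ on $\sT_+$, and $\Phi=iLI$, $\mu=L$ on $(-1,1)$.
By \eqref{eqForm}, the last inequality reads
\begin{equation}\label{eqBil}
 2\,\re\frac1i\int_{\partial\sD_+}\psi^T\Phi\vp\,dz
 \le\int_{\partial\sD_+}(|\vp|^2+|\psi|^2)\,\mu\,|dz| .
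\end{equation}
Since $\sD_+$ is convex, the polynomials are dense in its
Hardy--Smirnov space of exponent $2$, and \eqref{eqBil} extends to that
space. Let $\zeta$ be a conformal map of the disc onto $\sD_+$, and let
$o\in GH^\infty$ be a scalar outer function with $|o|^2=\mu\circ\zeta$.
The substitution $\vp\mapsto o\sqrt{\zeta'}\,(\vp\circ\zeta)$ maps the
Hardy--Smirnov space onto $H^2$. It turns \eqref{eqBil} into the
inequality $\|Q\,o^{-2}(\Phi\circ\zeta)P\|\le1$. By (F3) there is
$F\in H^\infty(\sD_+)$ with $\|\Phi-F\|\le\mu$ on $\partial\sD_+$. On
the diameter we have $\|iLI-F\|\le L$, which implies $\Im F\ge0$. \rbx

\begin{thm}\label{tG}
Let $G$ be a matching function, let $2\le p<\infty$ and $1/p+1/q=1$.
The following assertions are equivalent.
\begin{enumerate}
\item[(i)] $L^s=H^s\dotplus\cE^s(G)$ for $s=p$ and $s=q$.
\item[(ii)] There are $h\in GH^\infty$ and $c\in(0,\sin(\pi/p))$ such
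that $U=\widetilde hGh^{-1}$ is unitary, $H(\widetilde U)\le cI$ and
$H(U)\ge-cI$ on $H^2$.
\item[(iii)] There are $h\in GH^\infty$ and $F\in GH^\infty(\sD_+)$
such that $U=\widetilde hGh^{-1}$ is unitary and \eqref{eq1.3} holds.
\end{enumerate}
\end{thm}

\textbf{Proof.} By \eqref{eqZ}, the relation $L^s=H^s\dotplus\cE^s(G)$
is not affected if $G$ is replaced by $\widetilde hGh^{-1}$ with
$h\in GH^\infty$.

(i)$\Rightarrow$(iii). Take $c$, $\gamma$ and $D$ from Proposition
\ref{pD}, and write $D=h^*h$ with $h\in GH^\infty$. The relation
$G^*\widetilde DG=D$ means that $U=\widetilde hGh^{-1}$ is unitary.
Moreover, $\Sigma=JU=h(JG)h^{-1}$. So
$\|f+\Sigma f\|_2\le\gamma\|f-\Sigma f\|_2$ on $H^2$, and \eqref{eqH}
gives $H(\widetilde U)\le cI$. Passing to orthogonal complements in
$L^2=H^2\dotplus\ker(I-\Sigma)$, we get
$L^2=QL^2\dotplus\ker(I+\Sigma)$. Hence $I+\Sigma$ is bounded below on
$QL^2$. By \eqref{eqH2}, $-H(U)\le c_1I$ with some $c_1<1$.

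Apply Lemma \ref{lN} to $U$ and to $U^\flat$, and add a small positive
multiple of $iI$ to the functions obtained. This gives
$F,F^\flat\in H^\infty(\sD_+)$ and $\delta>0$ such that
\begin{gather*}
 \|U-F\|\le\sin(\pi/p)-\delta,\quad\|U^\flat-F^\flat\|\le1-\delta
 \quad\text{on }\sT_+,\\
 \Im F\ge\delta I,\quad\Im F^\flat\ge\delta I\quad\text{on }(-1,1).
\end{gather*}
It remains to show that $F$ is invertible in $H^\infty(\sD_+)$. On the
boundary write $-F^\flat F=Z_1Z_2$, where $Z_1=-F^\flat U$,
$Z_2=U^{-1}F$ on $\sT_+$, and $Z_1=-iF^\flat$, $Z_2=-iF$ on $(-1,1)$.
Then $\re Z_1\ge\delta I$ and $\re Z_2\ge\delta I$. For $\lambda\ge0$
we have
\[
 \lambda I-F^\flat F=Z_1(\lambda Z_1^{-1}+Z_2),\qquad
 \re(\lambda Z_1^{-1}+Z_2)\ge\delta I .
\]
So on $\partial\sD_+$ the inverse of $\lambda I-F^\flat F$ has norm at
most $\delta^{-2}$. By the maximum principle, the same bound holds in
$H^\infty(\sD_+)$ whenever the inverse belongs to this algebra. The set
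of such $\lambda$ is therefore both open and closed in $[0,\infty)$. It
contains all large $\lambda$, and hence it contains $0$. Thus
$F\in GH^\infty(\sD_+)$.

(iii)$\Rightarrow$(ii). The function $F$ satisfies \eqref{eqF} with
some $c\in(0,\sin(\pi/p))$. By \eqref{eqM} and the identity
$\Im(-F^{-1})=(F^{-1})^*(\Im F)F^{-1}$, the function $-(1-c^2)F^{-1}$
satisfies \eqref{eqF} with $U^\flat$ in place of $U$. Both inequalities
now follow from Lemma \ref{lN}.

(ii)$\Rightarrow$(i). We may take $G=U$. By \eqref{eqH}, $I-\Sigma$ is
bounded below on $H^2$, so the sum $H^2+\cE^2(U)$ is direct and closed.
Its orthogonal complement $QL^2\cap\ker(I+\Sigma)$ is trivial by
\eqref{eqH2}. This settles the case $p=2$. Let $\Pi_U$ be the
projection of $L^2$ onto $H^2$ along $\cE^2(U)$.

Let $p>2$ and $1/r=1/2-1/p$. By \eqref{eqH},
$\|f+\Sigma f\|_2\le\gamma\|f-\Sigma f\|_2$ on $H^2$, where
$\gamma=\sqrt{(1+c)/(1-c)}<\cot(\pi/(2r))$. Choose $\beta\in(1/r,1)$
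such that $\gamma<\cot\theta_0$, where $\theta_0=\beta\pi/2$. Let
$\rho=\widetilde\rho$ be a smooth positive scalar function on $\sT$.
Let $\Phi$ be the analytic function in the disc with
$\re\Phi=\rho^{1/\beta}$ on $\sT$ and $\Phi(0)>0$, and put
$k=\Phi^\beta$. Then
\[
 k\in H^\infty,\qquad\widetilde k=\overline k,\qquad
 k=|k|e^{i\theta},\quad|\theta|\le\theta_0,\qquad|k|\ge\rho .
\]
Since $\beta r>1$, the theorem of M.~Riesz gives
$\|k\|_r\lesssim\|\rho\|_r$. For $f\in H^2$ we have
$\Sigma(kf)=\overline k\,\Sigma f$, and consequently
\[
 |k|\,(I-\Sigma)f=\cos\theta\cdot(I-\Sigma)(kf)
 -i\sin\theta\cdot(I+\Sigma)(kf).
\]
As $kf\in H^2$, it follows that
\[
 \|k(I-\Sigma)f\|_2\ge(\cos\theta_0-\gamma\sin\theta_0)\,
 \|(I-\Sigma)(kf)\|_2\gtrsim\|kf\|_2 .
\]
Now let $y\in L^p$ and $f=\Pi_Uy$. Then $(I-\Sigma)f=(I-\Sigma)y$, so
\[
 \|\rho f\|_2\le\|kf\|_2\lesssim\|k(I-\Sigma)y\|_2
 \lesssim\|\rho\|_r\|y\|_p .
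\]
The condition $\rho=\widetilde\rho$ is removed by passing from $\rho$
to $\rho+\widetilde\rho$. By Fatou's lemma the estimate extends to all
non-negative $\rho\in L^r$. The converse of H\"older's inequality gives
$\|f\|_p\lesssim\|y\|_p$. Thus $\Pi_U$ is bounded on $L^p$, which is
(i) for $s=p$.

The function $U^\flat$ satisfies the same two inequalities as $U$, so
$\Pi_{U^\flat}$ is also bounded on $L^p$. The operator $I-\Pi_U^*$
projects $L^2$ onto $QL^2$ along $\ker(I+\Sigma)$, and
$J\ker(I+\Sigma)=\ker(I+UJ)=\cE^2(U^\flat)$. Therefore
$I-\Pi_U^*=J\Pi_{U^\flat}J$. So $\Pi_U^*$ is bounded on $L^p$, and
$\Pi_U$ extends to a bounded projection on $L^q$. Its range and kernel
are the closures of $H^2$ and $\cE^2(U)$ in $L^q$, that is, $H^q$ and
$\cE^q(U)$. \rbx

Together with (F1) and Lemma \ref{lPair}, this gives the criterion
announced in the introduction.

\begin{thm}\label{tTH}
Let $a,b\in L^\infty$ be scalar or square matrix functions, let
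$2\le p<\infty$ and $1/p+1/q=1$. The operator $T(a)+H(b)$ is invertible
on $H^p$ and on $H^q$ if and only if $a\in GL^\infty$ and there are
$h\in GH^\infty$ and $F\in GH^\infty(\sD_+)$ such that
$U=\widetilde hG(a,b)h^{-1}$ is unitary,
\[
 \|U-F\|_{L^\infty(\sT_+)}<\sin\frac\pi p,\qquad\text{and}\qquad
 \Im F\ge0\ \text{ on }(-1,1).
\]
\end{thm}

\begin{rem}
With $\eta=\mathrm{diag}(I,-I)$ one has $G(a,-b)=-\eta G(a,b)\eta$. So
the criterion for $T(a)-H(b)$ is the same, with the same matrix
$G(a,b)$, except that $\Im F\le0$ on $(-1,1)$.
\end{rem}

\begin{cor}
Let $a,b\in L^\infty$ be scalar functions with $a=\widetilde a$, and
let $1<s<\infty$. Then $T(a)+H(b)$ is invertible on the single space
$H^s$ if and only if the conditions of Theorem \ref{tTH} hold with
$p=\max(s,s')$.
\end{cor}

\textbf{Proof.} The matrix of the operator in the basis $\{t^k\}$ is
symmetric. By duality, it is invertible on $H^s$ exactly when it is
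invertible on $H^{s'}$. \rbx

For constant $a$, this corollary describes the spectrum of an arbitrary
Hankel operator $H(b)$, $b\in L^\infty$, on every space $H^s$,
$1<s<\infty$.

\section{Dimensions of kernels and cokernels\label{s8}}

An elementary factor is a matrix function
\[
 \beta(t)=I-\xi\xi^*+\frac{t-z}{1-\overline zt}\,\xi\xi^*,
 \qquad|z|<1,\quad|\xi|=1 .
\]
A product $B$ of $k\ge0$ such factors is a Blaschke--Potapov product of
degree $\deg B=k$. Note that
\[
 \beta H^s=\{f\in H^s:\xi^*f(z)=0\},\qquad
 \beta^{-1}H^s=H^s\dotplus\sC\,\frac{\xi}{t-z}.
\]
Let $a,A\in GL^\infty$ and $b\in L^\infty$. Given two
Blaschke--Potapov products, put $Z=B_1B_2^{-1}$. We call the pair
$(B_1,B_2)$ admissible for $T(a)+H(b)$ if $\widetilde Z^{-1}G(a,b)Z$
satisfies condition (iii) of Theorem \ref{tG}. We call it admissible
for $T(A)$ if $AZ$ satisfies condition (ii) of Theorem \ref{tT}.

\begin{thm}\label{tF}
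Let $\mathcal A$ be either $T(a)+H(b)$ or $T(A)$. Then $\mathcal A$ is
Fredholm on $H^p$ and $H^q$ with the same index if and only if an
admissible pair exists. In this case the index equals
$\deg B_1-\deg B_2$ for every admissible pair, and on both spaces
\[
 \dim\ker\mathcal A=\min\deg B_1,\qquad
 \dim\coker\mathcal A=\min\deg B_2,
\]
where the minima are taken over all admissible pairs. They are attained
on the same pair.
\end{thm}

\textbf{Proof.} Let $E^s$ be the subspace assigned to $\mathcal A$ in
Lemma \ref{lPair}. By \eqref{eqZ} and Theorems \ref{tT} and \ref{tG}, a
pair is admissible exactly when
\begin{equation}\label{eqAd}
 L^s=ZH^s\dotplus E^s,\qquad s=p,q .
\end{equation}
The space $B_1H^s$ has codimension $\deg B_1$ in $H^s$ and codimension
$\deg B_2$ in $ZH^s$. If \eqref{eqAd} holds, the pair $(B_1H^s,E^s)$
has defect numbers $0$ and $\deg B_2$. So $(H^s,E^s)$ is a Fredholm
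pair of index $\deg B_1-\deg B_2$, and its defect numbers do not exceed
$\deg B_1$ and $\deg B_2$, respectively.

Conversely, let $\mathcal A$ be Fredholm on both spaces with the same
index. On passing from $H^p$ to $H^q$, the kernel can only increase and
the kernel of the adjoint can only decrease. Hence the defect numbers
$k$ and $l$ are the same on both spaces. We construct $Z$ step by step,
starting from $Z=I$.

If $ZH^q\cap E^q$ contains an element $Zf\ne0$, choose an elementary
factor with $f\notin\beta H^q$ and replace $Z$ by $Z\beta$. This lowers
the dimension of the intersection by one and leaves $ZH^q+E^q$
unchanged. After $k$ steps the intersection is trivial.

Suppose now that the closed subspace $ZH^q+E^q$ is proper. The space
$H^q$ and the functions $\xi/(t-z)$ together span a dense subset of
$L^q$. So some function $Z\xi/(t-z)$ lies outside this subspace.
Replace $Z$ by $Z\beta^{-1}$, where $\beta$ is the corresponding
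factor. The intersection remains trivial, and the codimension of the
sum drops by one.

After $l$ such steps we have $Z=B_1B_2^{-1}$ with $\deg B_1=k$ and
$\deg B_2=l$, and \eqref{eqAd} holds for $s=q$. The pair $(ZH^p,E^p)$
then has trivial intersection and index zero, so \eqref{eqAd} holds for
$s=p$ as well. \rbx

\end{document}
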